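# Global well-posedness of the Chern–Simons–Higgs equations below the energy norm

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the Chern–Simons–Higgs equations on $\mathbb R^{1+2}$, in Coulomb gauge, are globally well posed for large data of infinite energy. For every potential covered by the finite-energy theorem of Selberg and Tesfahun, this holds in $H^s\times H^{s-1}$ for an explicit range of $s<1$. For the self-dual potential the range is $s>11/14$. We also lower the threshold for local well-posedness from $s>3/4$ to $s>5/8$.

## 1. Introduction

Let $\phi$ be complex valued and let $A_0$ and $A=(A_1,A_2)$ be real. Put $D_\mu=\partial_\mu-iA_\mu$, $J_\mu=2\operatorname{Im}(\bar\phi D_\mu\phi)$, $J=(J_1,J_2)$ and $J^\perp=(-J_2,J_1)$. With the coupling constant normalized to 1, the Chern–Simons–Higgs equations are
$$
\partial_1A_2-\partial_2A_1=J_0,\qquad \partial_tA-\nabla A_0=J^\perp,\qquad (D_0^2-D_1^2-D_2^2)\phi=-g(\phi), \tag{1.1}
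$$
where $g(z)=V'(|z|^2)z$. We measure $f=(\phi,D_0\phi)$ in $\mathcal H^s=H^s(\mathbb R^2)\times H^{s-1}(\mathbb R^2)$. Finite energy corresponds to $s=1$, and the scaling exponent is $s=1/2$.

### Previous results

*Global theory.* Chae and Choe [1] proved global well-posedness for $s=2$. Selberg and Tesfahun [12] reached $s=1$ in Lorenz gauge. They allow every smooth $V$ with $V(0)=0$, derivatives of polynomial growth, and $V(r)\ge-\alpha^2r$. Finite-energy global well-posedness was then proved in Coulomb gauge by Oh [9] and in temporal gauge by Pecher [10]. To my knowledge, no large-data global result was known for any $s<1$ in any gauge.

*Local theory.* The range $s>7/8$ of [12] was improved to $s>3/4$ by Huh and Oh [5] in Lorenz gauge, and by Oh [9] in Coulomb gauge. This is still the lowest Sobolev threshold listed in the 2026 overview in [14]. For data in Fourier–Lebesgue spaces, see [11].

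### New results

We assume that for some $p\ge4$,
$$
V\in C^\infty([0,\infty);\mathbb R),\qquad V(0)=0,\qquad |V'(r)|+(1+r)|V''(r)|\le C(1+r)^{p/2}. \tag{V}
$$
Every potential in [12] satisfies (V) for some $p$. For a polynomial of degree $n$ one can take $p=\max(4,2n-2)$.

We work in the Coulomb gauge $\operatorname{div}A=0$. There $A_\mu$ is determined by $f$, and (1.1) becomes the evolution equation (2.2) below, with no constraint on the data. The spaces $\mathcal X^{s,b}\subset C_t\mathcal H^s$ are the usual $X^{s,b}$ spaces, defined in Section 4.

**Theorem 1 (global well-posedness).** *Assume (V), and that $V(r)\ge-\alpha^2r$ for some $\alpha\geq 0$. Let*
$$
\max\Big\{\frac{3p+10}{3p+16},\ 1-\frac1p\Big\}<s<1 .
$$
*Then every datum in $\mathcal H^s$ has a global solution $f\in C(\mathbb R;\mathcal H^s)$. It is unique in $\mathcal X^{s,b}([-T,T])$ for every $T$, with $b$ as in Theorem 2. The solution map into $C([-T,T];\mathcal H^s)$ is Lipschitz on bounded sets, and smooth data give smooth solutions.*

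**Theorem 2 (local well-posedness).** *Assume (V), and let $\max\{5/8,\,1-2/p\}<s<1$. There is $b>1/2$ with the following property. For each $D$ there is $T>0$ such that every datum with $\|f(0)\|_{\mathcal H^s}\le D$ has a unique solution in $\mathcal X^{s,b}([-T,T])$, which is a Lipschitz function of the datum. Smooth data give smooth solutions, and for $s<s_1<1$,*
$$
\sup_{|t|\le T}\|f(t)\|_{\mathcal H^{s_1}}\le C(D,s_1)\|f(0)\|_{\mathcal H^{s_1}} .
$$

For the self-dual potential $V(r)=r(1-r)^2$, and for $V=0$, the global range is $s>11/14$ and the local range is $s>5/8$. I do not claim that either is optimal.

All these solutions are limits of smooth solutions. For $s>3/4$ the products in the equations are defined at each time by Sobolev multiplication. For smaller $s$, the nonlinearity is defined by continuous extension using (4.2).

### Method

As in [9], we use $D_0\phi$ as an unknown and rely on the refined Strichartz estimate of Klainerman and Tataru [8]. The main new estimate, Proposition 3, treats the quartic part of the Hamiltonian as a whole. This exposes a cancellation between the $A_0$ and $A$ interactions.

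Theorem 1 uses almost conserved energies, following the $I$-method of Colliander, Keel, Staffilani, Takaoka and Tao [2]. That method was applied to gauge theories in three space dimensions by Keel, Roy and Tao [7] and by Gavrus [3]. As in [7], the rescaled energy controls low frequencies poorly. We measure them in $L^\infty$, using the diamagnetic inequality.

## 2. Structure of the equations

**Notation.** We write $\langle F,G\rangle=\operatorname{Re}\int F\bar G\,dx$ and $a\wedge b=a_1b_2-a_2b_1$. Fix a smooth radial $0\le\chi\le1$ that equals 1 on $|\xi|\le1$ and vanishes for $|\xi|\ge2$. The operator $P_{\le M}$ has symbol $\chi(\xi/M)$, and $P_{>M}=1-P_{\le M}$. We set $P_1=P_{\le1}$, and $P_M=P_{\le M}-P_{\le M/2}$ for dyadic $M\ge2$.

A function has *frequency* $\lambda\ge1$ if $\langle\xi\rangle\sim\lambda$ on its spectrum. If the inputs of a translation-invariant $k$-linear form have frequencies $\lambda_1,\dots,\lambda_k$, then $N_1\le\dots\le N_k$ denotes their increasing rearrangement. The form vanishes unless $N_{k-1}\sim N_k$.

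**The Coulomb gauge system.** Let
$$
u=D_0\phi,\qquad \mathbf j=2\operatorname{Im}(\bar\phi\nabla\phi),\qquad R=\nabla^\perp\Delta^{-1},\qquad \mathcal L(\phi,u)=(u,\Delta\phi).
$$
The components of $R$ are skew-adjoint. In Coulomb gauge, (1.1) becomes
$$
J_0=2\operatorname{Im}(\bar\phi u),\qquad A=RJ_0,\qquad J=\mathbf j-2A|\phi|^2,\qquad A_0=R\cdot J, \tag{2.1}
$$
$$
(\partial_t-\mathcal L)f=\big(iA_0\phi,\ \ iA_0u-2iA\cdot\nabla\phi-|A|^2\phi-g(\phi)\big). \tag{2.2}
$$
Conversely, (2.2) implies $\partial_tJ_0=\operatorname{div}J$. Then (1.1) follows from the identity
$$
R\operatorname{div}Y-\nabla(R\cdot Y)=Y^\perp . \tag{2.3}
$$
"Smooth" means belonging to $\mathcal H^k$, continuously in time, for every $k$. For smooth solutions $A_\mu$ and its derivatives are bounded, which justifies the computations below.

**Hamiltonian form.** Put $H_4=-\int A\cdot\mathbf j$ and $H_6=\int|A|^2|\phi|^2$. Omit $g$ from the right side of (2.2), and call the cubic and quintic parts of the rest $(F_3,G_3)$ and $(F_5,G_5)$. Then
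$$
dH_k(f)[(\delta\phi,\delta u)]=2\langle F_{k-1},\delta u\rangle-2\langle G_{k-1},\delta\phi\rangle,\qquad k=4,6. \tag{2.4}
$$
This follows from skew-adjointness of $R$ and the two identities
$$
\int a\,\delta J_0=2\langle ia\phi,\delta u\rangle-2\langle iau,\delta\phi\rangle,\qquad \int A\cdot\delta\mathbf j=-4\langle iA\cdot\nabla\phi,\delta\phi\rangle,
$$
valid for real $a$ and real divergence-free $A$. Formula (2.4) remains true if $R$ is replaced everywhere by $P_{>1}R$.

For pairs $f_j=(\phi_j,u_j)$, let $r(f_1,f_2)=\phi_1u_2-u_1\phi_2$, and define
$$
\begin{aligned}
\Lambda^\circ(f_1,\dots,f_4)&=\int r(f_1,f_2)\,(-\Delta)^{-1}(\nabla\phi_3\wedge\nabla\phi_4),\\
\Lambda_4(f_1,\dots,f_4)&=\Lambda^\circ(f_1,f_2,f_3,f_4)+\Lambda^\circ(f_3,f_4,f_1,f_2),\\
\Lambda_6(f_1,\dots,f_6)&=-\int Rr(f_1,f_2)\cdot Rr(f_3,f_4)\,\phi_5\phi_6 .
\end{aligned}
$$
Since $J_0=-ir(\bar f,f)$ and $\operatorname{curl}\mathbf j=-2i\nabla\bar\phi\wedge\nabla\phi$, we have $H_k(f)=\Lambda_k(\bar f,f,\dots,\bar f,f)$.

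**Half waves.** Let $d$ be the multiplier with symbol $d(\xi)=\max(1,|\xi|)$, and let $\mathcal L_d(\phi,u)=(u,-d^2\phi)$. The difference $\mathcal L-\mathcal L_d$ has a bounded symbol supported in $|\xi|\le1$. Every pair is uniquely a sum of two *half waves*
$$
(d^{-1/2}\psi_\pm,\ \pm i\,d^{1/2}\psi_\pm),
$$
on which $\mathcal L_d$ acts as $\pm id$. We have $\|f\|_{\mathcal H^s}\sim\sum_\pm\|\psi_\pm\|_{H^{s-1/2}}$.

## 3. The quartic interaction

Fix signs $\epsilon_j$ and frequencies $\lambda_j$. We work on the set where $\xi_1+\dots+\xi_4=0$ and $\langle\xi_j\rangle\sim\lambda_j$. Put
$$
\xi=\xi_1+\xi_2,\qquad \tau_j=\epsilon_jd(\xi_j),\qquad e_j=\epsilon_j\frac{\xi_j}{|\xi_j|},\qquad \Omega=\sum_j\epsilon_j|\xi_j| .
$$
As forms in the functions $\psi_j$, and up to a common constant, $\Lambda^\circ$ and $\Lambda_4$ have symbols $m^\circ$ and $m=m^\circ+m^\bullet$, where
$$
m^\circ=\frac{(\tau_2-\tau_1)\,\xi_3\wedge\xi_4}{|\xi|^2\prod_j d(\xi_j)^{1/2}},\qquad 
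m^\bullet=\frac{(\tau_4-\tau_3)\,\xi_1\wedge\xi_2}{|\xi|^2\prod_j d(\xi_j)^{1/2}} .
$$
Following Tao [13], let $\|a\|$ be the best constant in the inequality $\int|a|\prod_j|G_j(\xi_j)|\le\|a\|\prod_j\|G_j\|_2$ on this set.

**Proposition 3.**

(a) $\|m^\circ\|+\|m^\bullet\|\lesssim(N_1N_2)^{1/2}$. *If $\min(\lambda_3,\lambda_4)=N_1$, then $\|m^\circ\|\lesssim N_1$.*

(b) $\sup_{\sigma\in\mathbb R}\|m\,1_{|\Omega-\sigma|\le1}\|\lesssim N_1^{1/4}\log(2N_1)$.

(c) $\|m/\langle\Omega\rangle\|\lesssim N_1^{1/2}N_2^{-1/4}\log^2(2N_4)$.

We use two estimates for free waves. Suppose $G$ has frequency $\lambda$ and spectrum in a square of side $\nu$, where $1\lesssim\nu\lesssim\lambda$. The estimate of Klainerman and Tataru [8, Appendix A] is
$$
\|e^{\pm it|\nabla|}G\|_{L^4_tL^\infty_x}\lesssim\nu^{1/2}\lambda^{1/4}\|G\|_2. \tag{3.1}
$$
Next, let $B$ be the bilinear operator with symbol $\big|\epsilon\,\xi'/|\xi'|-\epsilon'\xi''/|\xi''|\big|^{1/2}$. For the same $G$ and any $G'$,
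$$
\|B(e^{i\epsilon t|\nabla|}G,\,e^{i\epsilon't|\nabla|}G')\|_{L^2_{t,x}}\lesssim\nu^{1/2}\|G\|_2\|G'\|_2. \tag{3.2}
$$
To prove (3.2), fix the output frequency $\zeta$ and put $h(\xi')=\epsilon|\xi'|+\epsilon'|\zeta-\xi'|$. The square of the symbol is $|\nabla h|$. By Plancherel and Cauchy–Schwarz, it suffices to bound the integral of $\delta(\tau-h)|\nabla h|$ over the square by $C\nu$, for almost every $(\tau,\zeta)$. This integral is the length of $\{h=\tau\}$ inside the square. That set lies on a conic, so its length is $O(\nu)$.

From now on, relabel the inputs so that $\lambda_1=N_1$ and $\lambda_3\le\lambda_4$. This preserves $|m|$, and the second claim in (a) becomes $\|m^\bullet\|\lesssim N_1$. Put
$$
\theta=\max_{i,j}|e_i-e_j|,\qquad \theta'=\max_{i,j\ge2}|e_i-e_j| .
$$

**Lemma 4.** *Restrict to $\mu\le|\xi|<2\mu$, where $\mu\ge1$, and let $\nu_i=\min(N_i,\mu)$. Uniformly in $\sigma\in\mathbb R$ and $D\ge1$:*

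(i) $\|1\|\lesssim\nu_1\nu_2$;

(ii) $\|\theta\,1_{|\Omega-\sigma|\le1}\|\lesssim(\nu_1\nu_2)^{1/2}N_2^{1/4}$;

(iii) $\|\theta'1_{|\Omega-\sigma|\le1}\|\lesssim N_1^{3/4}N_2^{1/2}$;

(iv) $\|1_{|\Omega|\le D}\|\lesssim D^{1/2}(N_1N_2)^{3/4}$.

*Proof.* Tile the plane by squares of side $\mu$. The square containing $\xi_1$ determines the one containing $\xi_2$ up to $O(1)$ choices, and conversely. The same holds for $\xi_3$ and $\xi_4$. By Cauchy–Schwarz we may assume that each $G_j\ge0$ is supported in a square of side $O(\min(\lambda_j,\mu))$, and then drop the restriction on $\xi$. Call the inputs of frequencies $N_1,N_2$ *low* and the other two *high*.

Placing the two low $G_j$ in $L^1$ gives (i).

Choose a Schwartz function $\vartheta$ with $\hat\vartheta\ge1_{[-1,1]}$, and majorize $1_{|\Omega-\sigma|\le D}$ by $\hat\vartheta((\Omega-\sigma)/D)$. This produces a space-time integral of the four waves $e^{i\epsilon_jt|\nabla|}\check G_j$ against a function of modulus $D|\vartheta(\pm Dt)|$.

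For (iv), place this function in $L^2_t$, the low waves in $L^4L^\infty$, and the high waves in $L^\infty L^2$.

For (ii), the triangle inequality gives $\theta\lesssim\sum|e_a-e_c|^{1/2}$, summed over low $a$ and high $c$. Apply (3.2) to the pair $(a,c)$ and (3.1) to the other low wave. Place the last wave in $L^\infty L^2$.

For (iii) argue in the same way. Now only the low index $a\ne1$ occurs, so (3.2) costs $N_2^{1/2}$ and (3.1) costs $N_1^{3/4}$. ∎

*Proof of Proposition 3.* We split according to the size of $\xi$.

**The region $|\xi|\le1$.** Here $\lambda_1\sim\lambda_2$ and $\lambda_3\sim\lambda_4$, so $N_1\sim N_2$. Since $|\xi_1\wedge\xi_2|\le|\xi_1||\xi|$ and $|\xi_3\wedge\xi_4|\le|\xi_3||\xi|$, we have $|m^\circ|+|m^\bullet|\lesssim|\xi|^{-1}$. This is integrable on the unit disc. Cauchy–Schwarz at fixed $\xi$ therefore gives norm $O(1)$, which suffices for (a)–(c).

**The regions $|\xi|\sim\mu$ with $1\le\mu\ll N_1$.** Again $\lambda_1\sim\lambda_2$, $\lambda_3\sim\lambda_4$, and $|m^\circ|+|m^\bullet|\lesssim\mu^{-1}$. By (i), the contribution to (a) is $\lesssim\sum\mu\lesssim N_1$.

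For (b) and (c) we use the cancellation between the two terms. We have
$$
2\xi_1\wedge\xi_2=\xi\wedge(\xi_2-\xi_1),\qquad 2\xi_3\wedge\xi_4=-\xi\wedge(\xi_4-\xi_3),
$$
and in this region $\xi_j=\tau_je_j$. Hence
$$
(\tau_2-\tau_1)\xi_3\wedge\xi_4+(\tau_4-\tau_3)\xi_1\wedge\xi_2
=\frac12\sum_{i=1}^2\sum_{j=3}^4(-1)^{i+j}\tau_i\tau_j\ \xi\wedge(e_i-e_j).
$$
So $|m|\lesssim\theta/\mu$. By (ii), each $\mu$ and each unit interval of values of $\Omega$ contributes $O(N_2^{1/4})$. Since $N_1\sim N_2$ and $|\Omega|\lesssim N_4$, summation gives (b) and (c).

**The regions $|\xi|\sim\mu\gtrsim N_1$.** Now $\mu\sim\lambda_2\ge N_2$, so only $O(1)$ values of $\mu$ occur. We have
$$
|\xi_1\wedge\xi_2|\lesssim\lambda_1\mu\theta,\qquad |\xi_3\wedge\xi_4|=|\xi_3\wedge(\xi_1+\xi_2)|\lesssim\lambda_3(\lambda_1\theta+\mu\theta').
$$
Also $\lambda_1\lambda_4\lesssim\lambda_1(\lambda_3+\mu)\lesssim\mu\lambda_3$. It follows that
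$$
|m^\bullet|\lesssim\frac\theta{N_2},\qquad |m^\circ|\lesssim\frac\theta{N_2}+\frac{\theta'}{(N_1N_2)^{1/2}} . \tag{3.3}
$$
Now (i) gives (a), while (ii) and (iii) give (b).

For (c), note that $\sum_j\xi_j=0$ implies
$$
\sum_j\epsilon_j|\xi_j|\,|e_j-e_k|^2=2\Omega\qquad\text{for each }k.
$$
Two of the indices $2,3,4$ carry the same sign. Taking $k$ to be the remaining one gives $N_2\theta'^2\lesssim\langle\Omega\rangle+N_1\theta^2$. With (3.3), this yields
$$
\frac{|m|}{\langle\Omega\rangle}\lesssim\frac{\theta}{N_2\langle\Omega\rangle}+\frac1{N_1^{1/2}N_2\langle\Omega\rangle^{1/2}} .
$$
By (ii), the first term has norm $\lesssim N_1^{1/2}N_2^{-1/4}\log(2N_4)$. By (iv), the second has norm $\lesssim N_1^{1/4}N_2^{-1/4}\log(2N_4)$. ∎

## 4. Proof of Theorem 2

Let $\|\psi\|_{X_\pm^{\sigma,b}}=\|\langle\xi\rangle^\sigma\langle\tau\mp|\xi|\rangle^b\tilde\psi\|_{L^2}$, where $\tilde\psi$ is the space-time Fourier transform. Put
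$$
\|f\|_{\mathcal X^{s,b}}=\sum_\pm\|\psi_\pm\|_{X_\pm^{s-1/2,b}},
$$
and use restriction norms on time intervals. For $b>1/2$, Fourier inversion in time writes $\psi\in X_\pm^{0,b}$ as
$$
\psi=\int e^{it\sigma}e^{\pm it|\nabla|}G_\sigma\,d\sigma,\qquad \int\|G_\sigma\|_2\,d\sigma\lesssim\|\psi\|_{X^{0,b}_\pm}.
$$
In particular, Strichartz estimates transfer to these spaces. Fix $\vartheta\in C_c^\infty(\mathbb R)$ equal to 1 on $[-1,1]$.

**Lemma 5.** *Let $k\in\{4,6\}$, $b>1/2$ and $\delta>0$. Let $f_j$ be half waves of frequencies $\lambda_j$, and put $Q=N_1\cdots N_{k-2}$. Then, with an absolute constant $C$,*
$$
\Big|\int\vartheta\,\Lambda_k(f_1,\dots,f_k)\,dt\Big|\lesssim Q^{1/8+\delta}\prod_j\|\psi_j\|_{X_{\epsilon_j}^{0,b}},\qquad 
|\Lambda_k(f_1,\dots,f_k)|\lesssim Q^C\prod_j\|\psi_j\|_{L^2_x}. \tag{4.1}
$$

*Proof.* For $k=4$, the first bound follows from the representation above and Proposition 3(b). The second follows from Proposition 3(a).

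Let $k=6$, and normalize the $X$ norms to 1. Call a function a *simple factor of frequency $M$* if its norms in $L^\infty L^2$, $L^4L^\infty$ and $L^\infty L^\infty$ are $O(M^{-1/2})$, $O(M^{1/4})$ and $O(M^{1/2})$ respectively. Both $\phi_j$ and $u_j/\lambda_j$ are simple factors of frequency $\lambda_j$.

Split $Rr(f_1,f_2)$ into pieces $a_\mu=P_\mu Rr(f_1,f_2)$, and split $Rr(f_3,f_4)$ in the same way. There are $O(1)$ nonzero pieces with $\mu\ge\max(2,\lambda_1/C,\lambda_2/C)$, where $C$ is a large constant. For these, the kernel of $P_\mu R$ has $L^1$ norm $O(\mu^{-1})$. So $a_\mu$ is an average of translates of products of two simple factors, of frequencies $\lambda_1$ and $\lambda_2$.

Call the other pieces *diagonal*. For them, $\lambda_1\sim\lambda_2=:\lambda\gtrsim\mu$ and $\|r(f_1,f_2)\|_{L^\infty L^1}\lesssim1$. They satisfy
$$
\|a_\mu\|_{L^\infty L^\infty}\lesssim\mu,\qquad\text{and for }\mu\ge2,\qquad \|a_\mu\|_{L^\infty L^2}\lesssim1,\quad\|a_\mu\|_{L^2L^\infty}\lesssim\lambda^{1/2}.
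$$
The first two bounds follow from Young's inequality. For the third, decompose both inputs into Fourier squares of side $\mu$, and use (3.1) and Cauchy–Schwarz.

A diagonal piece contributes only if $\mu$ is also bounded by a constant times one of the other four frequencies. Hence $\mu\lesssim N_4\le Q$, and summing over $\mu$ costs only $Q^\delta$. It remains to bound each term by $Q^{1/8}$.

*No diagonal piece.* Place the two highest simple factors in $L^\infty L^2$ and the other four in $L^4L^\infty$. The result is $O(1)$.

*One diagonal piece.* Let $M_1\le\dots\le M_4$ be the frequencies of the simple factors. If $\mu=1$, place $a_1$ in $L^\infty$. This gives $(M_1M_2)^{1/2}(M_3M_4)^{-1/2}\le1$. If $\mu\ge2$, place $a_\mu$ and the highest simple factor in $L^\infty L^2$, and the others in $L^4L^\infty$. This gives
$$
M_4^{-1/2}(M_1M_2M_3)^{1/4}\le(M_1M_2)^{1/8}\le Q^{1/8}.
$$

*Two diagonal pieces $a_\mu$ and $a'_{\mu'}$.* Let their input frequencies be $\lambda\le\lambda'$. Let $M_1\le M_2$ be the frequencies of $\phi_5$ and $\phi_6$. The product $\phi_5\phi_6$ is $O(1)$ in $L^\infty(L^1\cap L^2)$, so the term is $O(1)$ if $\mu=1$ or $\mu'=1$. Otherwise Hölder's inequality gives three bounds:

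| $a_\mu$ | $a'_{\mu'}$ | frequency $M_1$ | frequency $M_2$ | bound |
|---|---|---|---|---|
| $L^2L^\infty$ | $L^2L^\infty$ | $L^\infty L^2$ | $L^\infty L^2$ | $(\lambda\lambda')^{1/2}(M_1M_2)^{-1/2}$ |
| $L^\infty L^2$ | $L^\infty L^2$ | $L^4L^\infty$ | $L^4L^\infty$ | $(M_1M_2)^{1/4}$ |
| $L^2L^\infty$ | $L^\infty L^2$ | $L^4L^\infty$ | $L^\infty L^2$ | $\lambda^{1/2}M_1^{1/4}M_2^{-1/2}$ |

If $M_1\ge\lambda'$, the first bound is at most 1. If $M_1<\lambda'$, the geometric mean of the other two is at most $(\lambda^2M_1)^{1/8}\lesssim Q^{1/8}$.

Finally, consider the fixed-time bound. It follows from Bernstein's inequality if $N_6\lesssim N_4$, so suppose $N_5\sim N_6\gg N_4$. If the two highest inputs enter the same $r$, they form diagonal pieces with $\mu\lesssim N_4$. Then both $Rr$ factors contribute $O(Q^C)$ in $L^\infty$, and $\phi_5\phi_6$ is $O(1)$ in $L^1$. Otherwise the two highest inputs enter two different factors among the four in $\Lambda_6$. Those two factors are $O(Q^C)$ in $L^2$, and the other two are $O(Q^C)$ in $L^\infty$. ∎

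**The gauge terms.** By the second bound in (4.1), the first one holds with any single input measured in $X^{0,0}$, at the price of the constant $Q^C$. Interpolate in that input with a small parameter $\varrho>0$. The input is then measured in $X^{0,b'}$, where $b'=(1-\varrho)b$. The constant becomes $Q^{\sigma_0}$ with $\sigma_0<s-\frac12$, because $s>5/8$. Choose $b>1/2$ so close to $1/2$ that $b+b'<1$.

By (2.4) and duality, for every $s_1\ge s$,
$$
\|\vartheta\,(F_{k-1},G_{k-1})\|_{\mathcal X^{s_1,-b'}}\lesssim\|f\|_{\mathcal X^{s_1,b}}\|f\|_{\mathcal X^{s,b}}^{k-2}. \tag{4.2}
$$
Here is the dyadic summation. Let $\lambda_0$ be the frequency of the test function.

- If $\lambda_0$ is one of the two highest frequencies, it is comparable to the highest input frequency. Sum these two by Cauchy–Schwarz. Every other input carries a summable factor $\lambda_j^{\sigma_0-(s-1/2)}$.
- Otherwise two inputs have frequency $\sim N_k\ge\lambda_0$. These three functions carry the summable factor $\lambda_0^{s_1-1/2+\sigma_0}N_k^{-(s_1+s-1)}$, and the remaining inputs are summed as before.

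The corresponding difference estimate follows by multilinearity.

**The potential.** Let $p_1=\max(p,5)$, so that $s>1-2/p_1$. Choose $q\in(1,2)$ with
$$
1-\frac1{p_1}-\frac1{p_1q}<s.
$$
The pair $(p_1q,2p_1)$ is wave-admissible, so $\|\phi\|_{L^{p_1q}L^{2p_1}}\lesssim\|f\|_{\mathcal X^{s,b}}$. For $0<s_1<1$, Hölder and Sobolev give $L^2\cdot H^{s_1}\subset H^{s_1-1}$. Since $|Dg(z)|\lesssim1+|z|^{p_1}$, on bounded time intervals we get
$$
\|g(\phi)-g(\phi')\|_{L^qH^{s_1-1}}\lesssim\big(1+\|f\|_{\mathcal X^{s,b}}+\|f'\|_{\mathcal X^{s,b}}\big)^{p_1}\|\phi-\phi'\|_{L^\infty H^{s_1}} . \tag{4.3}
$$
Taking $\varrho$ small ensures $b'>\frac1q-\frac12$. Then $L^q_tL^2_x\subset X_\pm^{0,-b'}$.

**Iteration.** For $T\le1$ we have the standard linear estimate [4, Lemma 2.1]
$$
\|f\|_{\mathcal X^{s,b}([-T,T])}\lesssim\|f(0)\|_{\mathcal H^s}+T^{1-b-b'}\|(\partial_t-\mathcal L_d)f\|_{\mathcal X^{s,-b'}([-T,T])}.
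$$
With (4.2) and (4.3), the contraction principle gives existence, uniqueness and Lipschitz dependence.

The estimates are linear in the higher norm, so $\mathcal H^{s_1}$ regularity persists for $s<s_1<1$, with the stated bound. Applying (4.3) to difference quotients gives persistence of $\mathcal H^{s+1}$. Then $\phi$ is bounded, and (4.2) together with Moser's inequality $\|g(\phi)\|_{H^k}\le C(\|\phi\|_\infty)\|\phi\|_{H^k}$ gives all higher regularity. ∎

## 5. Proof of Theorem 1

Put $\gamma=1-s$. The hypothesis on $s$ says that $p\gamma<1$ and $(3p+16)\gamma<6$. In particular $4\gamma<1$, and we can fix $\beta$ with
$$
\frac{p\gamma}2<\beta<\frac12,\qquad 2\gamma<\frac34(1-\beta). \tag{5.1}
$$
Let $w=(w_0,w_1,w_2)$ with $w_\mu=D_\mu\phi$, and let $\mathbf w=(w_1,w_2)$. For dyadic $K$ define
$$
E_K=\langle P_{\le K}w,w\rangle+\int V(|P_{\le K}\phi|^2)\,dx+(1+\alpha^2)\|P_{\le K}\phi\|_2^2 .
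$$
Then $E_K\ge\|P_{\le K}w\|_2^2+\|P_{\le K}\phi\|_2^2$.

**Proposition 6.** *Given $D,T,C_*$, there is $K_0$ with the following property. Let $f$ be a smooth solution on $[0,T']$, where $T'\le T$, with $\|f(0)\|_{\mathcal H^s}\le D$. Let $K\ge K_0$ be dyadic, and suppose that $E_{K'}\le C_*K'^{2\gamma}$ on $[0,T']$ for all dyadic $K'\ge K$. Then on $[0,T']$,*
$$
E_K(t)\le E_K(0)+(1+\alpha^2)\int_0^tE_K+K^{2\gamma}. \tag{5.2}
$$
*Moreover, $\|f(t)\|_{\mathcal H^{s'}}\le C(K,D,C_*,s')$ for each $s'<s$.*

**Proposition 6 implies Theorem 1.** Take smooth data of $\mathcal H^s$ norm at most $D$. Since $s>3/4$, the charge density $J_0(0)$ is bounded in $H^{-1/2}$, and $P_1J_0(0)$ is bounded in $L^1$. So $A(0)$ is bounded in $L^4$, and $w(0)$ is bounded in $H^{s-1}$. Also $H^s\subset L^{p+2}$. Hence $E_K(0)\le C_0K^{2\gamma}$ for all $K$, with $C_0=C_0(D)$.

Take $C_*=2(C_0+1)e^{(1+\alpha^2)T}$. For a smooth solution, $\sup_{K\ge K_0}K^{-2\gamma}E_K(t)$ is continuous in $t$. As long as it is at most $C_*$, inequality (5.2) and Grönwall's lemma show that it is at most $C_*/2$. So the bound holds for as long as the solution exists in $[0,T]$.

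This gives an a priori bound in $\mathcal H^{s'}$, where we choose $s'<s$ in the range of Theorem 2. Iterating that theorem, the solution stays smooth on $[0,T]$, and its $\mathcal H^s$ norm is at most $C(D,T)$. Negative times are treated in the same way. Density of smooth data and the Lipschitz bound of Theorem 2 complete the proof. ∎

The rest of the paper proves Proposition 6.

### 5.1 Rescaling and norms

Choose a dyadic $L\sim K^\beta$ and set
$$
N=K/L,\qquad \eta=L^{-1/2}K^\gamma,\qquad \omega(M)=\max(1,M/N)^\gamma .
$$
By (5.1), $\eta$ is comparable to a negative power of $K$. We write $X\lessapprox Y$ if $X\le C_\delta K^\delta Y$ for every $\delta>0$. Constants may depend on $V,s,D,C_*$, but not on $K$ or $t$. We always assume that $K$ is large.

Replace $\phi$ by $L^{-1/2}\phi(t/L,x/L)$ and $A_\mu$ by $L^{-1}A_\mu(t/L,x/L)$, keeping the same names. The new fields solve the equations on $[0,LT']$ with potential $L^{-3}V(Lr)$. Write the new nonlinearity as $g(z)=h(|z|)z$. Since $K^{p\gamma}\lesssim L^2$, assumption (V) gives
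$$
|h(\rho)|\lesssim(1+\rho/\eta)^p,\qquad |h'(\rho)|\lesssim\eta^{-1}(1+\rho/\eta)^{p-1}. \tag{5.3}
$$
The rescaled energy $E_M$ has mass coefficient $c_L=(1+\alpha^2)L^{-2}$, and equals $L^{-1}$ times the original $E_{LM}$. The hypothesis therefore gives
$$
\|P_{\le M}w\|_2\lesssim\eta\,\omega(M)\quad(M\ge1),\qquad \|P_{\le N}\phi\|_2\lesssim L\eta. \tag{5.4}
$$

Fix an integer $\ell\ge2$, independent of $K$, so large that $\eta(L/\eta)^{1/\ell}$ is bounded by a negative power of $K$. Define the fixed-time norms
$$
\|F\|_{a,k}=\|P_1F\|_\infty+\|\nabla^\ell P_1F\|_2+\sup_{M\ge2}M^a\omega(M)^{-k}\|P_MF\|_2 .
$$
They control in $L^2$ the part of $F$ in any fixed annulus $c\le|\xi|\le C$. By Bernstein's inequality,
$$
\|P_MF\|_\infty+1_{M\ge2}\,M\|P_MF\|_2\lesssim M^{1-a}\omega(M)^k\|F\|_{a,k}. \tag{5.5}
$$
Since $\omega(M)^4\le M$, we have $\|F\|_{a,k}\le\|F\|_{a+1,k+4}$. We also have the product rule
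$$
\|FG\|_{a,k+l}\lessapprox\|F\|_{1,k}\|G\|_{a,l}\qquad\big(a\in\{0,1\},\ \ k,l\ge1,\ \ k+l\le4+4a\big). \tag{5.6}
$$
For $P_1F\,P_1G$, this follows because $L^\infty\cap\dot H^\ell$ is an algebra. In every other dyadic product, place the higher frequency in $L^2$ and the lower in $L^\infty$. By (5.5), the products with top frequency $M'$ have total $L^2$ norm $\lessapprox M'^{-a}\omega(M')^{k+l}$, for normalized $F$ and $G$. For outputs at frequency $M\ll M'$, use $L^2\cdot L^2\subset L^1$ and Bernstein instead. This gives $MM'^{-1-a}\omega(M')^{k+l}$, which is summable in $M'$ because $4\gamma<1$.

### 5.2 Fixed-time bounds

**Lemma 7.** *On $[0,LT']$,*
$$
\|\phi\|_{1,1}+\|w\|_{0,1}\lessapprox\eta,\qquad \|J_\mu\|_{0,2}+\|A_\mu\|_{1,2}\lessapprox\eta^2,
$$
$$
\big\|\nabla|P_{\le M}\phi|\big\|_2\lesssim\eta\,\omega(M)\quad(M\ge4).
$$

*Proof.* The bound on $w$ follows from (5.4). The function $Y(t)=\|\phi(t)\|_{1,1}$ is continuous, and $Y(0)\lesssim\eta$ by scaling and Bernstein. So it suffices to show that $Y\le\eta^{1/2}$ implies $Y\lessapprox\eta$. The other bounds are obtained along the way.

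By (5.6), $\|J_\mu\|_{0,2}\lessapprox\eta Y$. For the low frequencies of $A_\mu$, write
$$
P_1(\bar\phi w)=P_1\big(\overline{P_1\phi}\,P_{\le4}w\big)+P_1\big(\overline{P_{>1}\phi}\,w\big).
$$
The second term is $O(\eta Y)$ in $L^1$. By (5.4) and interpolation, $\|P_1\phi\|_r\lesssim L^{2/r}(\eta+Y)$ for $2<r<\infty$. So the first term is $O(L^{2/r}\eta(\eta+Y))$ in $L^q$, where $1/q=1/2+1/r$. The kernel of $P_1R$ lies in every Lebesgue space of exponent greater than 2. Letting $r$ be large, we obtain
$$
\|A_\mu\|_{1,2}\lessapprox\eta(\eta+Y),\qquad\text{and hence}\qquad \|A\phi\|_{1,3}\lessapprox\eta^2.
$$

Now use $\nabla\phi=\mathbf w+iA\phi$. It gives $M\|P_M\phi\|_2\lesssim\eta\,\omega(M)$ for $M\ge2$. With (5.4), it also gives $\|P_1(A\phi)\|_2\lesssim L\eta$. By interpolation and the choice of $\ell$,
$$
\|\nabla^\ell P_1\phi\|_2\lesssim\eta+\|\nabla^{\ell-1}P_1(A\phi)\|_2\lessapprox\eta+(L\eta)^{1/\ell}\eta^{2-2/\ell}\lesssim\eta .
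$$

For $M\ge4$ we have the identity
$$
(\nabla-iP_1A)P_{\le M}\phi=P_{\le M}\mathbf w+iP_{\le M}(A\phi-P_1A\,P_1\phi)-iP_1A\,(P_{\le M}-P_1)\phi .
$$
Each dyadic product in the last two terms has a factor of frequency at least 2. By (5.5), these terms are $\lessapprox\eta^2$ in $L^2$. The diamagnetic inequality now gives the stated bound on $\nabla|P_{\le M}\phi|$.

Finally, Bernstein and Gagliardo–Nirenberg give, for every $2<r<\infty$,
$$
\|P_1\phi\|_\infty\lesssim\|P_{\le4}\phi\|_r\lesssim_r(L\eta)^{2/r}\eta^{1-2/r}.
$$
Thus $Y\lessapprox\eta$. ∎

**Lemma 8.** *Let $M'\ge4$ and $M\ge2$ be dyadic, and let $\Psi=P_{\le M'}\phi$. Then*
$$
\|g(\Psi)\|_\infty+M\|P_Mg(\Psi)\|_2+M'\|P_{\le M'}(g(\phi)-g(\Psi))\|_2\lessapprox\eta\,\omega(M')^{p+1}.
$$
*In particular, $\|g(\phi)\|_{0,1}\lessapprox\eta$.*

*Proof.* Write $\omega=\omega(M')$. We have $\|\Psi\|_\infty\lessapprox\eta\omega$. By (5.3) and Lemma 7, the function $H=h(|\Psi|)$ satisfies $\|H\|_\infty+\|\nabla H\|_2\lessapprox\omega^p$. This bounds the first term.

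For the second term, split $H$ at frequency $M/8$ in $P_M(H\Psi)$. The high part of $H$ is $\lessapprox M^{-1}\omega^p$ in $L^2$. The low part interacts only with the part of $\Psi$ in $|\xi|\ge M/4$, which is $\lessapprox M^{-1}\eta\omega$ in $L^2$.

For the third term, (5.3) gives
$$
|g(\phi)-g(\Psi)|\lessapprox\omega^p|\phi-\Psi|+\eta^{-p}|\phi-\Psi|^{p+1}.
$$
Since $\gamma<2/(p+1)$, we have $\|\phi-\Psi\|_r\lessapprox\eta\,\omega M'^{-2/r}$ for $r=2$ and $r=p+1$. So $g(\phi)-g(\Psi)$ is the sum of a term of size $\eta\omega^{p+1}M'^{-1}$ in $L^2$ and a term of size $\eta\omega^{p+1}M'^{-2}$ in $L^1$. Apply Bernstein to the latter.

For the last claim, take $M'=2M$ to estimate $P_Mg(\phi)$ when $M\ge2$, and use $\omega(M)^p\le M$. Take $M'=4$ to estimate $P_1g(\phi)$. ∎

For a dyadic piece $\tilde f$ of a pair, of frequency $M$, define
$$
|\tilde f|=\|\tilde f\|_{\mathcal H^1}\ \ (M\ge2),\qquad |\tilde f|=\|\tilde f\|_{L^\infty\times L^\infty}\ \ (M=1).
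$$
Equation (2.2), the product rule (5.6), and Lemmas 7 and 8 give
$$
|P_Mf|\lessapprox\eta\,\omega(M),\qquad |(\partial_t-\mathcal L)P_Mf|\lessapprox\eta\,\omega(M)^3. \tag{5.7}
$$

### 5.3 Reduction of the energy flux to a quartic form

Write $P=P_{\le N}$ and $\Phi=P\phi$. The index $k$ below is summed over $1,2$. From (1.1),
$$
D_0w_0=D_kw_k-g(\phi),\qquad D_0\mathbf w=(\nabla-iA)w_0-iJ^\perp\phi .
$$
For a real triple $B=(B_0,B_1,B_2)$, define
$$
\mathcal T(B;w)=\langle Pw,iB_0w\rangle-\langle Pw_0,iB_kw_k\rangle-\langle Pw_k,iB_kw_0\rangle,
$$
$$
\mathcal S(\phi;w)=-2\int P_{>1}\operatorname{Im}(\bar\phi\mathbf w)^\perp\cdot\operatorname{Im}(\bar\phi P\mathbf w).
$$
Both forms vanish whenever $Pw=w$, for arbitrary $B$ and $\phi$.

Let $\mathcal A=(A_0,A)$ and $\mathcal C=P(A_0\phi)-(PA_0)\Phi$. Differentiate $E_N$, using $\int P_1J^\perp\cdot J=0$ and the fact that $g(\Phi)$ is a real multiple of $\Phi$. This gives
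$$
\begin{aligned}
\tfrac12E_N'={}&\mathcal T(\mathcal A;w)+\mathcal S(\phi;w)+c_L\langle\Phi,Pu\rangle\\
&+\int P_1J^\perp\cdot\operatorname{Im}\big(\bar\phi\,(1-P)\mathbf w\big)+\langle Pu,g(\Phi)-g(\phi)\rangle+\langle g(\Phi)+c_L\Phi,i\mathcal C\rangle .
\end{aligned} \tag{5.8}
$$
The mass term satisfies $2c_L|\langle\Phi,Pu\rangle|\le(1+\alpha^2)L^{-1}E_N$.

**The second line of (5.8) is $\lessapprox\eta^2/N$.**

- In the first term, $\phi$ and $\mathbf w$ have comparable frequencies $M\gtrsim N$. So the term is $\lessapprox\eta^4\sum_{M\gtrsim N}M^{-1}\omega(M)^2\lesssim\eta^4/N$.
- The second term equals $\langle P_{\le2N}u,P(g(\Phi)-g(\phi))\rangle$. Apply (5.4) and Lemma 8.
- Dyadic products in which both frequencies are $\ll N$ cancel in $\mathcal C$. In $P_1\mathcal C$, both frequencies must be comparable and $\gtrsim N$. So (5.5) gives $\|\mathcal C\|_2+\|P_1\mathcal C\|_1\lessapprox\eta^3/N$. The function $\Gamma=g(\Phi)+c_L\Phi$ satisfies $\|\Gamma\|_\infty+\|P_{>1}\Gamma\|_2\lessapprox\eta$. This bounds the third term.

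In the next two steps we use the following form of Hölder's inequality. Insert dyadic pieces into $\mathcal T$ or $\mathcal S$, with top frequency $M\gtrsim N$. Two of the inputs then have frequency $\sim M$, and we place them in $L^2$. So the result is bounded by $M^{-2}$ times the product of the right sides of (5.5). The input acted on by $P$ has frequency $\lesssim N$. The operator $P_{>1}$ is convolution with a finite measure and does not affect this bound.

**Replacing $w$ by $v=(u,\nabla\phi)$.** We have $w=v+z$ with $z=(0,-iA\phi)$, where $\|v\|_{0,1}\lessapprox\eta$ and $\|z\|_{1,3}\lessapprox\eta^3$. Expand $\mathcal T(\mathcal A;w)-\mathcal T(\mathcal A;v)$ and $\mathcal S(\phi;w)-\mathcal S(\phi;v)$ into dyadic pieces of $\mathcal A,\phi,v,z$.

The terms with all frequencies at most $N/2$ sum to zero, by the vanishing property above. Every other term contains at least one $z$ and at most one $v$. Their total is
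$$
\lessapprox\eta^6\sum_{M\gtrsim N}M^{-2}\big(N\omega(M)^5+M\omega(M)^3\big)\log^3M\lessapprox\eta^6/N .
$$

**Replacing $\mathcal A$ by its main part.** Let $A_0'=P_{>1}R\cdot\mathbf j$, $A'=P_{>1}RJ_0$, and $\mathcal A'=(A_0',A')$. The difference
$$
\mathcal A''=\mathcal A-\mathcal A'=\big(P_1A_0-2P_{>1}R\cdot(A|\phi|^2),\ P_1A\big)
$$
satisfies $\|\mathcal A''\|_{2,4}\lessapprox\eta^2$. We can write
$$
\mathcal T(B;v)=\tfrac12\langle[B_0,P]v,iv\rangle-\langle[B_k,P]v_0,iv_k\rangle .
$$
Take $B=P_M\mathcal A''$. If $M\ll N$, only frequencies $\sim N$ of $v$ contribute, and
$$
\|[B_\mu,P]\|_{L^2\to L^2}\lesssim N^{-1}\|\nabla B\|_\infty\lessapprox\eta^2/N.
$$
If $M\gtrsim N$, the Hölder bound gives $|\mathcal T(B;v)|\lessapprox\eta^4NM^{-2}\omega(M)^5$. Summing over $M$ yields $|\mathcal T(\mathcal A'';v)|\lessapprox\eta^4/N$.

We have shown that
$$
E_N'\le\mathcal Q(f)+(1+\alpha^2)L^{-1}E_N+\mathcal E,\qquad 0\le\mathcal E\lessapprox\eta^2/N, \tag{5.9}
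$$
where $\mathcal Q(f)=2\mathcal T(\mathcal A';v)+2\mathcal S(\phi;v)$. This is a quartic form in $f$, and it vanishes when $Pf=f$.

**The structure of $\mathcal Q$.** Put $H_4'=-\int A'\cdot\mathbf j$ and $\tilde H=-2\langle P\nabla\phi,iA'\phi\rangle$. By (2.4),
$$
-\tfrac12dH_4'(f)[P\mathcal Lf]=\langle P\nabla\phi,i\nabla(A_0'\phi)\rangle+\langle Pu,\,iA_0'u-2iA'\cdot\nabla\phi\rangle .
$$
Since $dJ_0(f)[\mathcal Lf]=\operatorname{div}\mathbf j$, we also have
$$
\tfrac12d\tilde H(f)[\mathcal Lf]=\langle Pu,iA'\cdot\nabla\phi\rangle-\langle P\nabla\phi,iA'u\rangle-\langle P\nabla\phi,i(P_{>1}R\operatorname{div}\mathbf j)\phi\rangle .
$$
Adding these identities and using (2.3) gives
$$
\mathcal Q(f)=d\tilde H(f)[\mathcal Lf]-dH_4'(f)[P\mathcal Lf].
$$

Let $\Lambda'$ be $\Lambda_4$ with $(-\Delta)^{-1}$ replaced by $P_{>1}(-\Delta)^{-1}$. Let $\tilde\Lambda$ be $2\Lambda^\circ(f_1,f_2,f_3,Pf_4)$ with the same replacement. Then $H_4'=\Lambda'(\bar f,f,\bar f,f)$ and $\tilde H=\operatorname{Re}\tilde\Lambda(\bar f,f,\bar f,f)$. Therefore $\mathcal Q(f)=\operatorname{Re}\Pi(\bar f,f,\bar f,f)$, where
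$$
\Pi=\Pi_1-\Pi_2,\qquad \Pi_1=\sum_{j=1}^4\tilde\Lambda(\dots,\mathcal Lf_j,\dots),\qquad \Pi_2=\sum_{j=1}^4\Lambda'(\dots,P\mathcal Lf_j,\dots).
$$

### 5.4 The quartic flux

For an interval $I=[t_0,t_1]$ of length at most 1, put
$$
\|f_j\|_I=|f_j(t_0)|+\int_I|(\partial_t-\mathcal L)f_j|\,dt.
$$
This norm controls $\sup_I|f_j|$. At frequency 1, this holds because the wave propagator has a smooth symbol.

**Lemma 9.** *Let $f_j$ have spectrum in the support of the symbol of $P_{\lambda_j}$, and suppose that $N_4\gtrsim N$. For every $\delta>0$,*
$$
\Big|\int_I\Pi(f_1,\dots,f_4)\,dt\Big|\lesssim_\delta N^{1/4}N_4^{-1+\delta}\min(1,N/N_2)^{1/2}\prod_j\|f_j\|_I .
$$

*Proof.* **Step 1: all inputs measured in $\mathcal H^1$.** We first prove the estimate with $|\cdot|$ taken to be the $\mathcal H^1$ norm at frequency 1 as well. In this step we need only that $f_j$ has frequency $\lambda_j$. Passing from the $L^2$ norms of the $\psi_j$ to $\mathcal H^1$ norms multiplies the bounds of Proposition 3 by $(N_1N_2)^{-1/2}N_4^{-1}$.

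Consider $\Pi_1$. In $\tilde\Lambda$ we have $\lambda_4\lesssim N$. So either $N_2\lesssim N$, or $\lambda_4=N_1\lesssim N$. In both cases Proposition 3(a) gives
$$
|\tilde\Lambda(f_1,\dots,f_4)|\lesssim N_4^{-1}\min(1,N/N_2)^{1/2}\prod_j|f_j|.
$$
Since $\Pi_1=\frac d{dt}\tilde\Lambda-\sum_j\tilde\Lambda(\dots,(\partial_t-\mathcal L)f_j,\dots)$, this settles $\Pi_1$.

Consider $\Pi_2$. Expand each $f_j$ by Duhamel's formula for $\mathcal L_d$. A time integral over $I$ becomes a superposition of integrals of free half waves over subintervals $I'$. For these,
$$
\Big|\int_{I'}e^{it\sum_j\tau_j}dt\Big|\lesssim\langle\Omega\rangle^{-1}.
$$
Proposition 3(c) therefore gives
$$
\Big|\int_I\Lambda'(f_1,\dots,f_4)\,dt\Big|\lesssim N_2^{-3/4}N_4^{-1+\delta}\prod_j\|f_j\|_I .
$$
The operator $P(\mathcal L-\mathcal L_d)$ is bounded for $\|\cdot\|_I$. So we may replace $\mathcal L$ by $\mathcal L_d$ in $\Pi_2$, with an acceptable error. The symbol of the resulting form is bounded by $C|mW|$, where
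$$
W=\sum_j\tau_j\,\chi(\xi_j/N).
$$
We claim that
$$
|W|\lesssim\min(N_2,N)+1_{N_4\lesssim N}\,|\Omega| .
$$
If $N_4\gg N$, the two highest inputs do not contribute to $W$. Suppose $N_4\lesssim N$. If the two highest inputs have opposite signs, then $|W|\lesssim N_2$, because $d(\xi)\chi(\xi/N)$ is even and uniformly Lipschitz. If they have the same sign, then $|W|\lesssim N_4\lesssim|\Omega|+N_2$. This proves the claim.

By Proposition 3(c) and (a), the constant for this form is
$$
\lesssim\min(N_2,N)\,N_2^{-3/4}N_4^{-1+\delta}+1_{N_4\lesssim N}N_4^{-1},
$$
which is acceptable.

**Step 2: inputs of frequency 1 measured in $L^\infty$.** Choose a Schwartz function $\zeta$ with spectrum in $|\xi|\le1/10$ whose translates $\zeta_n=\zeta(\cdot-n)$, $n\in\mathbb Z^2$, sum to 1. Write $f_j=\sum_{n_j}\zeta_{n_j}f_j$. Each piece still has frequency $\lambda_j$.

Denote the norm of Step 1 by $\|\cdot\|_I^*$. We have
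$$
(\partial_t-\mathcal L)(\zeta_nf_j)=\zeta_n(\partial_t-\mathcal L)f_j-(0,[\Delta,\zeta_n]\phi_j).
$$
With Minkowski's inequality, this gives
$$
\sup_n\|\zeta_nf_j\|_I^*\lesssim\|f_j\|_I\quad\text{for all }\lambda_j,\qquad \sum_n\big(\|\zeta_nf_j\|_I^*\big)^2\lesssim\|f_j\|_I^2\quad\text{for }\lambda_j\ge2 .
$$

For the terms with $\max_{i,j}|n_i-n_j|\le N_4^\delta$, apply Step 1. Sum by Cauchy–Schwarz in the two highest inputs, and use the supremum bound for the other two. This costs $N_4^{6\delta}$.

For the remaining terms, cut the symbol of $\Pi$ off smoothly to $|\xi_j|\lesssim N_4$. Because of the factor $P_{>1}$, this symbol is smooth, and all its derivatives are $O(N_4^C)$ with an absolute exponent $C$. So the kernel of $\Pi$ is $O_k(N_4^C\langle y\rangle^{-k})$ for every $k$, where $y$ denotes the relative positions of the four inputs. The sum of $\prod_j|\zeta_{n_j}|$ over the remaining indices, evaluated at these positions, is $O_k(N_4^{-k\delta}\langle y\rangle^k)$.

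Place the two highest inputs in $L^2$ and the other two in $L^\infty$. The remaining terms then contribute $O(N_4^{-2})\prod_j\|f_j\|_I$. Renaming $\delta$ completes the proof. ∎

### 5.5 Proof of Proposition 6

Expand $\mathcal Q(f)$ into dyadic pieces of $f$. The terms with $N_4\le N/2$ sum to $\mathcal Q(P_{\le N/2}f)=0$.

For each other term, divide a time interval of length at most 1 into $O(\omega(N_4)^2)$ intervals $I$ of length at most $\omega(N_4)^{-2}$. (Such frequency-dependent subdivisions are familiar from, for example, [6].) By (5.7), on each of these intervals,
$$
\|P_Mf\|_I\lessapprox\eta\,\omega(M)\qquad\text{for }M\le N_4.
$$
Since $2\gamma<1/2$, we have $\omega(N_1)\omega(N_2)\min(1,N/N_2)^{1/2}\le1$. So Lemma 9 gives, on any time interval of length at most 1,
$$
\Big|\int\mathcal Q(f)\,dt\Big|\lessapprox\eta^4N^{1/4}\sum_{N_4\gtrsim N}N_4^{-1+2\delta}\omega(N_4)^4 .
$$
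The sum converges for small $\delta$ because $4\gamma<1$. As $\delta$ is arbitrary, the integral is $\lessapprox\eta^4N^{-3/4}$.

Now integrate (5.9) over a subinterval of $[0,LT']$. Since $L\eta^2=K^{2\gamma}$, the total contribution of $\mathcal Q$ and $\mathcal E$ is
$$
\lessapprox(1+LT)\big(\eta^4N^{-3/4}+\eta^2N^{-1}\big)\lesssim(1+T)\,\eta^2\Big(K^{2\gamma-\frac34(1-\beta)}+K^{2\beta-1}\Big).
$$
Both exponents are negative by (5.1). So this contribution is at most $\eta^2$ once $K\ge K_0(D,T,C_*)$. Undoing the scaling multiplies energies by $L$, and gives (5.2).

Finally, (5.4) and Lemma 7 give, in the original variables,
$$
\sup_{M\ge1}M^{-\gamma}\|P_Mf(t)\|_{\mathcal H^1}\le C(K,D,C_*).
$$
This bounds $\|f(t)\|_{\mathcal H^{s'}}$ for every $s'<s$. Proposition 6, and with it Theorem 1, is proved. ∎
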